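# Sharper bounds on the discrepancy of shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that unique shortest paths in any $n$-vertex graph, directed or undirected, have hereditary vertex and edge discrepancy $O(n^{1/4})$. This settles the main open problem of Bodwin, Deng, Gao, Hoppenworth, Upadhyay and Wang, and removes a factor $\sqrt{\log n}$ from their undirected edge bound. We also improve their lower bounds for general and planar graphs. Finally, we show that $1/4$ is the correct exponent in the cases of ordinary (non-hereditary) discrepancy that they left open.

## 1. Introduction

For a matrix $A$, let $\operatorname{disc}(A)=\min_x\|Ax\|_\infty$, where $x$ ranges over $\pm1$ vectors. Let $\operatorname{herdisc}(A)$ be the largest discrepancy of a matrix formed by a subset of the columns of $A$. A family of paths has a path–vertex and a path–edge incidence matrix. These give four quantities: $\operatorname{disc}_v$, $\operatorname{herdisc}_v$, $\operatorname{disc}_e$ and $\operatorname{herdisc}_e$.

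Graphs are simple and have positive edge weights unless stated otherwise. For a graph with unique shortest paths, the four quantities refer to the family of all its shortest paths.

A family of simple paths, each with a direction of traversal, is *consistent* if $\pi[a,b]=\pi'[a,b]$ whenever a vertex $a$ precedes a vertex $b$ on both $\pi$ and $\pi'$. Unique shortest paths are consistent, in both directed and undirected graphs.

### Previous results

The best previous bounds are due to Bodwin et al. [1]. They improved an $\Omega(n^{1/6})$ lower bound that follows from Chazelle and Lvov [3], and their construction underlies the current lower bound for private distance estimation [5].

They proved $\operatorname{herdisc}_v=O(n^{1/4})$. For edges in directed graphs they obtained $\min\{O(|E|^{1/4}),\widetilde O(\sqrt D)\}$, where $D$ is the largest number of hops on a path. This can be of order $\sqrt n$, and their main open question was whether $\widetilde O(n^{1/4})$ holds. They also asked whether their lower bound extends to $\operatorname{disc}_e$, and to $\operatorname{disc}_v$ or $\operatorname{disc}_e$ in planar graphs.

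| Quantity | Bodwin et al. [1] | This paper |
|---|---|---|
| $\operatorname{herdisc}_e$, directed | $O(n^{1/2})$ in the worst case | $O(n^{1/4})$ |
| $\operatorname{herdisc}_e$, undirected or acyclic | $O(n^{1/4}\log^{1/2}n)$ | $O(n^{1/4})$ |
| $\operatorname{disc}_v,\operatorname{herdisc}_v,\operatorname{herdisc}_e$ | $\Omega(n^{1/4}/\log^{1/2}n)$ | $\Omega(n^{1/4}/\log^{1/4}n)$ |
| $\operatorname{herdisc}_v,\operatorname{herdisc}_e$, planar | $\Omega(n^{1/4}/\log^2n)$ | $\Omega(n^{1/4}/\log^{1/2}n)$ |
| $\operatorname{disc}_e$ | lower bound open | $\Omega(n^{1/4}/\log n)$ |
| $\operatorname{disc}_v,\operatorname{disc}_e$, planar | lower bound open | $n^{1/4-o(1)}$ |

### New results

**Theorem 1.** Let $\Pi$ be a consistent family of paths in a directed or undirected graph $(V,E)$ with $n$ vertices. For every $Y\subseteq V\cup E$ there is a coloring $\chi:Y\to\{-1,1\}$ such that
$$\Big|\sum_{y\in Y\cap\pi}\chi(y)\Big|=O(n^{1/4})\qquad\text{for all }\pi\in\Pi.$$
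It can be found in randomized polynomial time. In particular, $\operatorname{herdisc}_v$ and $\operatorname{herdisc}_e$ are $O(n^{1/4})$.

**Theorem 2.** For all large $n$, each of the following bounds is attained by a connected undirected $n$-vertex graph with unique shortest paths.

- **(a)** $\Omega((n/\log n)^{1/4})$, for each of $\operatorname{disc}_v$, $\operatorname{herdisc}_v$ and $\operatorname{herdisc}_e$.
- **(b)** $\Omega(n^{1/4}/\sqrt{\log n})$, for $\operatorname{herdisc}_v$ and $\operatorname{herdisc}_e$, in a planar graph.
- **(c)** $\Omega(n^{1/4}/\log n)$, for $\operatorname{disc}_e$.
- **(d)** $n^{1/4}\exp(-O(\log^{3/4}n))$, for $\operatorname{disc}_v$ and $\operatorname{disc}_e$, in a planar graph.

For consistent families, Theorem 1 is optimal up to a constant. Indeed, the lines of a projective plane of order $q$, each ordered arbitrarily, are consistent. Their incidence matrix is square and satisfies $A^\top A\succeq qI$, so their discrepancy is at least $\sqrt q$. Replacing each point by an edge gives the same bound for $\operatorname{herdisc}_e$.

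For unique shortest paths, a factor $\log^{1/4}n$ remains between Theorem 1 and Theorem 2(a), and we do not close it. The loss in Theorem 2(d) is subpolynomial but not polylogarithmic.

### Methods and credit

Theorem 1 uses partial coloring and chaining, following Matoušek [9]. The key point is that the number of well-separated paths is controlled by the number of *vertices*, even when we color edges. Once more than $n$ edges are uncolored, additional edges make partial coloring easier.

The lower bounds use layered graphs in which a slope parameter selects a shortest path, as in Bodwin and Hoppenworth [2]. We choose the slope thresholds in van der Corput order, which also appears in work on consistent digital segments [4]. Our spectral criterion combines the rounding argument of Lovász, Spencer and Vesztergombi [7] with trace estimates in the style of [3, 6]. Section 5 is inspired by the parametric shortest path construction of Mulmuley and Shah [10]. Part (d) needs more than a trace estimate, and rests on a multiscale orthogonality argument.

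## 2. The upper bound

We use the following result.

**Theorem (Lovett and Meka [8]).** Let $v_1,\dots,v_p\in\mathbb R^s$, $x_0\in[-1,1]^s$ and $\eta>0$. Suppose $\gamma_1,\dots,\gamma_p\ge0$ satisfy $\sum_j e^{-\gamma_j^2/16}\le s/16$. Then there is $x\in[-1,1]^s$ such that $|\langle x-x_0,v_j\rangle|\le\gamma_j\|v_j\|_2$ for all $j$, and at least $s/2$ coordinates of $x$ have absolute value at least $1-\eta$. Such an $x$ can be found in randomized time polynomial in $s,p,1/\eta$.

Fix $S\subseteq V\cup E$ of size $s\ge1$. Let $U$ consist of the vertices in $S$ and the endpoints of the edges in $S$. Then $u=|U|$ satisfies
$$\sqrt s\le u\le\min\{n,2s\}.\tag{1}$$
The *trace* of a path is the indicator vector of the elements of $S$ that it contains.

**Lemma 3.** For every integer $k\ge1$ there is a set $\mathcal N_k$ of at most $u^2/k^2$ traces such that every trace is within Hamming distance $8k$ of a member of $\mathcal N_k\cup\{0\}$.

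*Proof.* A path with fewer than $2k$ vertices of $U$ contains at most $4k$ elements of $S$, so $0$ approximates its trace.

For any other path $\pi$, let $H(\pi)$ and $T(\pi)$ be its first $k$ and last $k$ vertices in $U$. Choose a maximal family of these paths for which the rectangles $H(\pi)\times T(\pi)\subseteq U^2$ are pairwise disjoint. It has at most $u^2/k^2$ members. Let $\mathcal N_k$ be the set of their traces.

By maximality, the rectangle of any such $\pi$ shares a pair $(a,b)$ with that of a chosen path $\pi'$. On both paths $a$ precedes $b$, so $\pi[a,b]=\pi'[a,b]$. Each path has at most $2k$ elements of $S$ before $a$, and at most $2k$ after $b$. ∎

**Lemma 4.** For any $x_0\in[-1,1]^S$, one can find in randomized polynomial time a point $x\in[-1,1]^S$ with the following properties. At least half its coordinates have absolute value at least $1-1/n$, and every trace $v$ satisfies
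$$|\langle x-x_0,v\rangle|=O(u^{1/2}s^{-1/4}).$$

*Proof.* For each $j\ge0$ and $v\in\mathcal N_{2^j}$, choose a parent $v'\in\mathcal N_{2^{j+1}}\cup\{0\}$ by Lemma 3. Call $v-v'$ a *link of level $j$*. There are at most $u^2/4^j$ such links, each of Euclidean norm at most $4\cdot2^{j/2}$. There are none when $2^j>u$. By following parents, we can write any trace as a vector of $\ell_1$ norm at most $8$, plus at most one link from each level.

Define the real number $J$ by $2^J=8u/\sqrt s$. Give the links of level $j$ the threshold
$$\gamma_j=\begin{cases}4\sqrt{(J-j)\ln8},&j<J,\\0,&j\ge J.\end{cases}$$
The sum in the Lovett–Meka condition is at most
$$\frac s{64}\Big(\sum_{j<J}2^{j-J}+\sum_{j\ge J}4^{J-j}\Big)\le\frac s{64}\Big(2+\frac43\Big)<\frac s{16}.$$
Apply their theorem with $\eta=1/n$. For every trace $v$,
$$|\langle x-x_0,v\rangle|\le16+\sum_{0\le j<J}4\gamma_j2^{j/2}=O(2^{J/2}),$$
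where we used $2^J\ge8$, which follows from (1). ∎

*Proof of Theorem 1.* Start with $x=0\in[-1,1]^Y$. Repeatedly apply Lemma 4 to the set $S$ of coordinates of absolute value less than $1-1/n$, until this set is empty. By (1), a round with $|S|=s$ changes each path sum by
$$O\big(\min\{s^{1/4},\,n^{1/2}s^{-1/4}\}\big).$$
The size $s$ at least halves in each round. These bounds decay geometrically on both sides of $s=n$, so their sum is $O(n^{1/4})$.

Finally, round each coordinate to the nearest of $\pm1$. A path contains at most $2n$ elements, so this changes its sum by at most $2$. ∎

## 3. Tools for the lower bounds

It suffices to construct a graph with at most $n$ vertices and a family of *designated* unique shortest paths with the stated discrepancy. We can then connect the components by bridges, add pendant vertices, and perturb the weights slightly to make all shortest paths unique. This preserves the designated paths and planarity.

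### A spectral criterion

For a matrix $A$ with $m$ columns, define
$$\operatorname{par}(A)=\max_{\beta\in\{0,1\}^m}\ \min\big\{\|Ax\|_\infty:\ x\in\{0,\pm1,\pm2\}^m,\ x\equiv\beta\pmod2\big\}.$$
Coloring only the support of $\beta$ shows that $\operatorname{par}(A)\le\operatorname{herdisc}(A)$. Lemma 8 will also convert a lower bound on $\operatorname{par}$ into one on ordinary discrepancy.

Let $\rho$ be a random row of $A$, with any distribution, and put $M(u,v)=\mathbb E[\rho_u\rho_v]$. Then $M$ is positive semidefinite and $x^\top Mx\le\|Ax\|_\infty^2$.

**Lemma 5.** If $M$ has $r$ eigenvalues whose geometric mean is at least $\lambda>0$, then
$$\operatorname{par}(A)\ge27^{-m/r}\sqrt{m\lambda}.$$

*Proof.* Take $t>\operatorname{par}(A)$ and let $\mathcal K=\{x:\|x\|_\infty\le2,\ \|Ax\|_\infty\le t\}$. This compact convex set contains $0$ and a representative of every class of $\mathbb Z^m/2\mathbb Z^m$.

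Given $z\in2^{-k}\mathbb Z^m$, choose an integer point $x_k\in\mathcal K$ congruent to $2^kz$ modulo $2$. Then $z-2^{-k}x_k\in2^{-(k-1)}\mathbb Z^m$. Iterating gives $z-\sum_{j=1}^k2^{-j}x_j\in\mathbb Z^m$, and the sum lies in $\mathcal K$ by convexity. Thus the closed set $\mathcal K+\mathbb Z^m$ contains all dyadic points. It therefore equals $\mathbb R^m$, so $\operatorname{vol}\mathcal K\ge1$.

On $\mathcal K$ we have $\|x\|_2^2/4+m\,x^\top Mx/t^2\le2m$. Hence
$$
\begin{aligned}
1&\le e^{2m}\int_{\mathbb R^m}\exp\big(-\|x\|_2^2/4-m\,x^\top Mx/t^2\big)\,dx\\
&=(2e^2\sqrt\pi)^m\det(I+4mM/t^2)^{-1/2}
\le27^m\Big(\frac{t^2}{m\lambda}\Big)^{r/2}.
\end{aligned}
$$
Rearranging proves the lemma. ∎

**Lemma 6.** Let $Y_0,\dots,Y_{N-1}$ be disjoint sets of $q$ columns each, in a $0/1$ matrix $A$ with $O(Nq)$ columns. Suppose that every row has exactly one $1$ in each $Y_i$. Suppose also that for $u\in Y_i$, $v\in Y_j$ and $i\ne j$,
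$$M(u,u)=O(1/q),\qquad M(u,v)=O\Big(\frac1{q\,|i-j|\log N}\Big).$$
Then $\operatorname{par}(A)=\Omega(\sqrt N)$.

*Proof.* Let $M'$ be the principal submatrix of $M$ on $\bigcup_iY_i$. Its trace is $N$. The entries of each block $Y_i\times Y_j$ are nonnegative and sum to $1$, so
$$\operatorname{tr}(M'^2)\le\sum_{i,j}\ \max_{u\in Y_i,\,v\in Y_j}M(u,v)=O(N/q).$$
The eigenvalues of $M'$ that are at least $1/(2q)$ sum to at least $N/2$. By Cauchy–Schwarz there are $\Omega(Nq)$ of them. By interlacing, $M$ has at least as many such eigenvalues. Apply Lemma 5. ∎

### Two graph operations

A *layered* graph has layers $0,\dots,T$, with edges only between consecutive layers. A *full path* goes from layer $0$ to layer $T$ in $T$ steps.

Take a layered multigraph, called the *base*, in which each edge has a real cost and a nonnegative integer *displacement* $\sigma$. Extend both additively to paths. Let $W$ be an integer exceeding the displacement of every full path.

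The *lift* has vertices $(v,y)$ with $y\in\mathbb Z_W$. A base edge $e$ from $u$ up to $v$ gives undirected edges from $(u,y)$ to $(v,y+\sigma(e))$. Their weight is $\Lambda+\operatorname{cost}(e)$, where $\Lambda$ is sufficiently large.

**Lemma 7.** Suppose that for some real $d$, a path $P$ uniquely minimizes $\operatorname{cost}(P)-d\,\sigma(P)$ among the full paths of the base. Then each of its $W$ lifts is a unique shortest path.

*Proof.* For large $\Lambda$, all weights are positive, and any shortest path between the ends of a lift of $P$ has exactly $T$ edges. It is therefore a lift of a full path $P'$ with $\sigma(P')\equiv\sigma(P)\pmod W$. The choice of $W$ gives $\sigma(P')=\sigma(P)$. Thus $P'$ costs strictly more than $P$ unless $P'=P$. ∎

Next let $G=(V,E)$ be layered, with designated full paths that are unique shortest paths. To *split along* $Z\subseteq E$, give each vertex $v$ a new neighbor $v'$, joined by an edge of tiny weight. Then move the upper end of every edge in $Z$ from $v$ to $v'$. Reroute the designated paths through the new edges where necessary. The number of vertices doubles.

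**Lemma 8.** The rerouted paths are unique shortest paths. Moreover:

1. If $Z=E$ and $v$ is outside layer $0$, the incidence column of the edge $v'v$ equals that of the vertex $v$.
2. If $A$ is the edge incidence matrix of the designated paths in $G$, then for some $Z$ the rerouted paths have $\operatorname{disc}_e\ge\operatorname{par}(A)$ and $\operatorname{disc}_v\ge\operatorname{par}(A)-1$.

*Proof.* Contracting the new edges turns any competitor of a rerouted path into a walk in $G$ different from the original path. This walk is strictly longer. There are finitely many competitors, so sufficiently small new weights preserve all these inequalities. Statement 1 is immediate.

For statement 2, take $\beta$ attaining $\operatorname{par}(A)$ and let $Z=\{e:\beta_e=0\}$. Consider an edge coloring $\chi$ of the new graph. For $e\in E$ with original upper end $v$, set
$$x_e=\begin{cases}\chi(e),&e\notin Z,\\ \chi(e)+\chi(v'v),&e\in Z.\end{cases}$$
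Then $x\equiv\beta\pmod2$ and $\|x\|_\infty\le2$, and the path sums are the entries of $Ax$.

For a vertex coloring, use $\chi(v)$ and $\chi(v)+\chi(v')$ in the two cases. The entries of $Ax$ are then the path sums with the first vertex omitted. ∎

### The van der Corput sequence

For $k=\sum_jk_j2^j$ in binary, let $\psi_k=\sum_jk_j2^{-j-1}$. A *dyadic interval* is an integer interval $[jh,(j+1)h)$ with $h$ a power of two. Directly from the definition:

**(V1)** If $I$ is dyadic of length $h$, then $\{\psi_k:k\in I\}=\{\omega+i/h:0\le i<h\}$ for some $\omega\in[0,1/h)$.

Any $h$ consecutive nonnegative integers contain a dyadic interval of length at least $h/4$. Therefore:

**(V2)** If $I$ is any such interval of length $h$, consecutive points of $\{\psi_k:k\in I\}+\mathbb Z$ are at most $4/h$ apart.

We write $F_I(d)=|\{k\in I:\psi_k<d\}|$.

## 4. Proof of Theorem 2(a) and (b)

Take a base with one vertex in each layer $0,\dots,T$. Join layers $k$ and $k+1$ by two edges. One has displacement $0$ and cost $0$, and the other has displacement $1$ and cost $\psi_k$. Let $G_T$ be the lift with $W=2T$.

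Thus $G_T$ joins $(k,y)$ to $(k+1,y)$ and $(k+1,y+1)$. It is drawn without crossings on a cylinder, so it is planar. The two downward edges at a vertex are consecutive in this drawing, so every splitting of $G_T$ is also planar.

Let $d\in(0,1)$ differ from $\psi_0,\dots,\psi_{T-1}$. The minimizer in Lemma 7 takes displacement $1$ exactly when $\psi_k<d$. Hence
$$\pi_{y,d}=\big((x,\ y+F_{[0,x)}(d))\big)_{x=0}^T\tag{2}$$
is a unique shortest path for every $y\in\mathbb Z_W$. These are the designated paths.

Put $K=\lceil\log N\rceil$ and $T=KN$. For $0\le i<N$, let $Y_i$ be layer $(i+1)K$, and let $Y=\bigcup_iY_i$. Let $A$ be the vertex incidence matrix restricted to $Y$. Choose its random row by taking $y$ and $d$ independently and uniformly.

We have $M(u,u)=1/W$. Now let $u\in Y_i$ and $v\in Y_j$ with $i\ne j$. For each $d$, exactly one $y$ puts $u$ on the path. To contain $v$ as well, the path must have a prescribed value of $F_I(d)$, where $I$ consists of the $K|i-j|$ intervening steps. By (V2),
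$$M(u,v)\le\frac4{WK|i-j|}.$$
Lemma 6, with $q=W$, gives $\operatorname{herdisc}(A)=\Omega(\sqrt N)$.

The graph $G_T$ has $O(N^2\log^2N)$ vertices. Together with Lemma 8(1), this proves (b).

For (a), we shortcut unneeded vertices, as in [1, Appendix B]. Given a vertex set $S$, form a graph on $S$ by joining any two vertices that are consecutive $S$-vertices of a designated path. Give this edge their distance in $G_T$ as its weight.

The restriction of a designated path to $S$ is a unique shortest path in this graph. Indeed, a competitor of no greater weight expands to a walk in $G_T$ of no greater weight, which must be the original subpath. Expanded edges have no interior vertices in $S$, so the competitor equals the restriction.

Taking $S\subseteq Y$ to attain $\operatorname{herdisc}(A)$ gives $\operatorname{herdisc}_v\ge\operatorname{disc}_v=\Omega(\sqrt N)$. Taking $S$ to be $Y$ together with layer $0$ gives a layered graph, and Lemma 8(1) then gives $\operatorname{herdisc}_e=\Omega(\sqrt N)$. Both graphs have $O(NW)=O(N^2\log N)$ vertices. This proves (a). ∎

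## 5. Proof of Theorem 2(c)

To combine Lemmas 6 and 8(2), the sets $Y_i$ must contain a constant fraction of *all* edges. We achieve this with a base that uses $O(w^2)$ edges per stage to choose among $\Omega(w^3)$ displacements.

Let $w=\max\{9,\lceil\log N\rceil\}$. The base has $3N+1$ layers, each a copy of $\{0,\dots,w-1\}$. Consecutive layers are completely joined. A full path is a sequence
$$a_0,b_0,c_0,\ a_1,b_1,c_1,\ \dots,\ a_N.$$
Put $z_i=w^2a_i+wb_i+c_i$ and define
$$\Phi_d=\sum_{i<N}(z_i+\psi_i-d)^2+2w^2\sum_{i<N}(a_{i+1}-a_i)c_i+\sum_{i\le N}\big(w^2(a_i+\tfrac12)-d\big)^2.\tag{3}$$

The terms $a_ic_i$ cancel. Each remaining nonconstant term of $\Phi_0$ involves one digit or two consecutive digits. We can therefore choose edge costs whose sum on every full path is $\Phi_0$. We can also choose nonnegative integer displacements whose sum is
$$\sigma=\sum_{i<N}z_i+w^2\sum_{i\le N}a_i.$$
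Then $\Phi_d=\Phi_0-2d\sigma+\kappa(d)$, where $\kappa(d)$ does not depend on the path. Take the lift with $W=3Nw^3$, which exceeds every $\sigma$.

Let
$$\mathcal D=\bigcup_{a=0}^{w-1}\big[w^2(a+\tfrac14),\,w^2(a+\tfrac34)\big],$$
with the finitely many points of $\psi_i+\frac12+\mathbb Z$, $i<N$, removed. This set has measure $w^3/2$.

Fix $d\in\mathcal D$ in the interval indexed by $a$. Let $P_d$ be the path in which every $a_i$ equals $a$ and each $z_i$ is the integer nearest to $d-\psi_i$. This path exists because those integers lie in $[w^2a,w^2(a+1))$.

We claim that $P_d$ uniquely minimizes $\Phi_d$. Compare another path with it, and let $\Delta=\sum_i|a_i-a|$.

- The first sum in (3) does not decrease. It strictly increases if $\Delta=0$.
- The middle term vanishes for $P_d$, and is at least $-4w^3\Delta$ for the other path.
- The last sum increases by at least $w^4\Delta/2$. This is because $(j+\eta)^2-\eta^2\ge|j|/2$ for integers $j$ and $|\eta|\le1/4$.

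Since $w>8$, the claim follows. By Lemma 7, with parameter $2d$, all lifts of $P_d$ are unique shortest paths. Let $A$ be their edge incidence matrix. Choose a random row by taking $d\in\mathcal D$ and the lift uniformly.

Let $Y_i$ be the set of lifted edges between the layers of $b_i$ and $c_i$. It has size $q=w^2W$, and the graph has $3Nq$ edges. Prescribing $(b_i,c_i)$ leaves $w$ values of $z_i$, each occurring on a set of $d$ of measure at most $1$. Thus for $e\in Y_i$,
$$M(e,e)\le\frac1W\cdot\frac w{w^3/2}=\frac2q.$$

Now let $e\in Y_i$ and $e'\in Y_j$ with $i<j$. Two designated paths containing both edges agree between them, by uniqueness of shortest paths. They therefore have the same $a$ and the same $z_i,\dots,z_j$. Their parameters are not separated by any point of $\psi_k+\frac12+\mathbb Z$ with $i\le k\le j$. By (V2), the parameters differ by at most $4/(j-i)$. Hence
$$M(e,e')\le\frac1W\cdot\frac{4/(j-i)}{w^3/2}=\frac8{qw(j-i)}.$$

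Lemma 6 gives $\operatorname{par}(A)=\Omega(\sqrt N)$. Lemma 8(2) now yields a graph with $\operatorname{disc}_e=\Omega(\sqrt N)$ on $O(NwW)=O(N^2\log^4N)$ vertices. ∎

## 6. Proof of Theorem 2(d)

We return to the planar graph $G_T$. The trace estimate of Section 4 finds large eigenvalues in only about a $1/\log T$ fraction of the dimensions. Applied to all edges, Lemma 5 would then lose a power of $T$. We instead prove a determinant bound on a larger subspace.

Let $T=2^\ell$ with $\ell$ sufficiently large, and put
$$\theta_0=\ell^{-3/10},\qquad\varepsilon=\ell^{-1/8}.$$
Choose powers of two $K,B,Q$ satisfying
$$\theta_0^{-3/2}\le K<2\theta_0^{-3/2},\qquad 4/\theta_0\le B<8/\theta_0,\qquad 2\ell\le Q<4\ell.$$
All dyadic intervals below lie in $[0,T)$, and all implied constants are absolute.

We select a set $X$ of layers. Start with the odd multiples of $K$ in $[0,T)$. For each dyadic $I$ with $|I|\ge2KQ$, delete those in the first $|I|/Q$ positions of the right half of $I$. Each of the at most $\ell$ lengths deletes a $1/Q$ fraction of the original set. Thus $|X|\ge T/(4K)$.

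Let $g(d)=\sqrt2\sin(\pi d)$ on $[0,1]$ and $g=0$ elsewhere. This function is $5$-Lipschitz and has norm $1$ in $L^2(\mathbb R)$. For $\theta\in[\theta_0,2\theta_0]$ and $x\in X$, define the unit vector
$$\phi_x(d)=g(d)\,e^{\mathrm i\theta F_{[0,x)}(d)}.$$
Let $V_I$ be the span of the $\phi_x$ with $x\in X\cap I$.

**Proposition 9.** If $I$ is dyadic with $|I|\ge2K$ and has halves $L,R$, then
$$|\langle u,v\rangle|\le\varepsilon\|u\|\,\|v\|\qquad(u\in V_L,\ v\in V_R).$$

*Proof.* Fix arbitrary complex coefficients $\alpha_x$. For dyadic $I$, put
$$u_I=\sum_{x\in X\cap I}\alpha_x\phi_x,\qquad f_I=e^{-\mathrm i\theta F_{[0,\min I)}}u_I,\qquad\nu_I=\|u_I\|=\|f_I\|.$$
If $|I|=K$, then $f_I$ is a multiple of $g$. If $I$ has left half $L$ and right half $R$, then
$$f_I=f_L+e^{\mathrm i\theta F_L}f_R.\tag{4}$$

Let $H\ge K$ be a power of two, and assume the proposition for lengths at most $H$. This is vacuous when $H=K$. Steps 1–3 concern intervals with lengths between $K$ and $H$. Step 4 proves the proposition for length $2H$.

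The hypothesis gives $\nu_I^2\ge(1-\varepsilon)(\nu_L^2+\nu_R^2)$. So if $I$ is divided into $2^k$ equal blocks $I'$ of length at least $K$, then
$$\sum_{I'}\nu_{I'}^2\le(1-\varepsilon)^{-k}\nu_I^2.\tag{5}$$
The factor is at most $2$ when $2^k\le\max\{B,Q\}$, because $\varepsilon\log\ell\to0$.

Using blocks of length $K$, Cauchy–Schwarz and $\varepsilon\le1/2$, we also get
$$\sum_{x\in X\cap I}|\alpha_x|\le(|I|/K)\,\nu_I\le\theta|I|\nu_I.$$
Consequently,
$$f_I\text{ is }5\theta|I|\nu_I\text{-Lipschitz on every interval avoiding }\{\psi_k:k\in I\}.\tag{6}$$

**Step 1: the jumps are small.** Define
$$J_I=\Big(\frac1{|I|}\sum_{k\in I}|f_I(\psi_k+)-f_I(\psi_k-)|^2\Big)^{1/2}.$$
We show by induction on $|I|$ that $J_I\le10\theta\nu_I$. If $|I|=K$, then $J_I=0$.

Otherwise, by (V1), the intervals $[\psi_k,\psi_k+1/|I|)$ for $k\in L$ are disjoint and contain no $\psi_j$ with $j\in R$. By (6), $f_R$ varies by at most $3\theta\nu_R$ on each. The triangle inequality in $L^2$ gives
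$$\Big(\frac1{|I|}\sum_{k\in L}|f_R(\psi_k)|^2\Big)^{1/2}\le(1+3\theta)\nu_R\le2\nu_R.$$
Now use (4). At $\psi_k$ with $k\in R$, the jumps of $f_I$ and $f_R$ have equal modulus. At $\psi_k$ with $k\in L$, the jumps of $f_I$ and $f_L$ differ by at most $\theta|f_R(\psi_k)|$. Therefore
$$J_I\le\sqrt{\frac{J_L^2+J_R^2}2}+2\theta\nu_R\le\frac{10/\sqrt2+2}{\sqrt{1-\varepsilon}}\,\theta\nu_I\le10\theta\nu_I.$$

**Step 2: high frequencies are small.** We use the convention that $e^{\mathrm i\xi d}$ has frequency $\xi$.

Let $0<\tau\le1/|I|$. An open interval of length $\tau$ contains at most one jump of $f_I$. Each jump lies in $(d,d+\tau)$ for a set of $d$ of measure $\tau$. Since $f_I$ is supported on $[0,1]$, Step 1 and (6) give
$$\|f_I(\cdot+\tau)-f_I\|=O(\theta)\nu_I.$$
For $|\xi|\ge|I|$, the average of $|e^{\mathrm i\xi\tau}-1|^2$ over $\tau\in[0,1/|I|]$ is at least $2-2\sin1>0$. By Plancherel, deleting the frequencies outside $[-|I|,|I|]$ changes $f_I$ by $O(\theta)\nu_I$ in norm.

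**Step 3: separated intervals are nearly orthogonal.** Let $P,P'$ be dyadic intervals of length $h$ with $\min P'-\min P\in\{2h,3h\}$. We claim that
$$|\langle u_P,u_{P'}\rangle|=O(\sqrt\theta\log\ell)\,\nu_P\nu_{P'}.\tag{7}$$

Put $a=\min P$, and divide both intervals into blocks of length $h'=\max\{K,h/B\}$. Summing over the blocks $I$ of $P$, we have
$$e^{-\mathrm i\theta F_{[0,a)}}u_P=\sum_Ie^{\mathrm i\theta F_{[a,\min I)}}f_I.$$
The same formula holds for $P'$, with the same $a$. We make two changes to each term.

First, replace $F_{[a,\min I)}(d)$ by $(\min I-a)d$. The interval $[a,\min I)$ consists of at most $4B$ aligned blocks of length $h'$. It is therefore a disjoint union of $O(\log B)=O(\log\ell)$ dyadic intervals. By (V1), each such interval $I'$ satisfies $|F_{I'}(d)-|I'|d|\le1$ on $[0,1]$. This change therefore costs $O(\theta\log\ell)\nu_I$ in norm.

Second, delete the frequencies of $f_I$ outside $[-\theta h/4,\theta h/4]$. If $h'=h/B$, then $h'\le\theta h/4$, so Step 2 bounds the cost by $O(\theta)\nu_I$. If $h'=K$, then $f_I$ is a multiple of $g$. Since $g'\in L^2$, the cost is then $O(\nu_I/(\theta h))$.

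By (5), $\sum_I\nu_I\le\sqrt{2h/h'}\,\nu_P$. We have $h/h'\le B=O(1/\theta)$. In the case $h'=K$, we also have
$$\frac{\sqrt{h/K}}{\theta h}\le\frac1{\theta K}\le\sqrt\theta.$$
So the total error for $P$ is $O(\sqrt\theta\log\ell)\nu_P$, and likewise for $P'$.

The modified function for $P$ has frequencies at most $\frac54\theta h$. The one for $P'$ has frequencies at least $\frac74\theta h$. They are orthogonal, which proves (7).

**Step 4: adjacent intervals.** Let $|I|=2H$, with halves $L,R$. Let $L_k,R_k$ be the intervals of length $H/2^k$ immediately to the left and right of its midpoint. Let $k^*$ be the first $k\ge0$ for which $H/2^k=K$ or $2^k=Q/2$. Then $k^*=O(\log\ell)$.

One of $L_{k^*},R_{k^*}$ misses $X$. If their length is $K$, one of them starts at an even multiple of $K$. Otherwise $R_{k^*}$ has length $|I|/Q\ge2K$, and was deleted when we defined $X$.

For $k<k^*$, the difference
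$$\langle u_{L_k},u_{R_k}\rangle-\langle u_{L_{k+1}},u_{R_{k+1}}\rangle$$
is a sum of three inner products covered by (7). In each, (5) gives $\nu_P\le\sqrt2\,\nu_L$ and $\nu_{P'}\le\sqrt2\,\nu_R$. Summing over $k$ yields
$$|\langle u_L,u_R\rangle|=O(\ell^{-3/20}\log^2\ell)\,\nu_L\nu_R.$$
The constant does not depend on $H$. For large $\ell$ the right side is at most $\varepsilon\nu_L\nu_R$, which completes the induction. ∎

*Proof of Theorem 2(d).* Let $\Gamma_I$ be the Gram matrix of $(\phi_x)_{x\in X\cap I}$. By Proposition 9, every $v\in V_R$ has squared distance at least $(1-\varepsilon^2)\|v\|^2$ from $V_L$. Taking a Schur complement gives
$$\det\Gamma_I\ge(1-\varepsilon^2)^{|X\cap R|}\det\Gamma_L\det\Gamma_R.$$
At length $K$ the determinant is $1$. Iterating over at most $\ell$ levels, the full Gram matrix $\Gamma(\theta)$ satisfies
$$\det\Gamma(\theta)\ge(1-\varepsilon^2)^{\ell|X|}\ge\exp(-2\ell^{3/4}|X|).\tag{8}$$

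Let $A$ be the edge incidence matrix of the paths (2). It has $m=2TW$ columns. Choose its random row with $y$ uniform and, independently, $d$ of density $g^2$.

Let $\Theta=\frac{2\pi}W\mathbb Z\cap[\theta_0,2\theta_0]$, so that $|\Theta|=\Omega(\theta_0W)$. For $x\in X$ and $\theta\in\Theta$, define a vector on the edges as follows. For each $y$, it equals $(2W)^{-1/2}e^{\mathrm i\theta y}$ on both upward edges at $(x,y)$. It is zero elsewhere.

These vectors are orthonormal. The sum of such a vector along $\pi_{y,d}$ is
$$(2W)^{-1/2}e^{\mathrm i\theta y}e^{\mathrm i\theta F_{[0,x)}(d)}.$$
Averaging over $y$ eliminates the cross terms between different $\theta$. Hence the compression of $M$ to the span of these vectors is block diagonal, with blocks $\Gamma(\theta)/(2W)$.

The span has dimension $r=|X|\,|\Theta|$, and
$$m/r=O(K/\theta_0)=O(\ell^{3/4}).$$
By (8) and interlacing, the $r$ largest eigenvalues of $M$ have geometric mean at least $e^{-2\ell^{3/4}}/(2W)$. Lemma 5 gives
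$$\operatorname{par}(A)\ge\sqrt T\,\exp(-O(\ell^{3/4})).$$
By Lemma 8(2), some splitting of $G_T$ has both $\operatorname{disc}_v$ and $\operatorname{disc}_e$ at least $\operatorname{par}(A)-1$. This graph is planar and has $O(T^2)$ vertices. Choosing $T$ of order $\sqrt n$ completes the proof. ∎
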